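\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\ab{\mathfrak a}
\def\t{\mathfrak t}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\sln{\mathfrak{sl}}

\begin{document}

\begin{center}
{\LARGE\bf Rational classical $r$--matrices\\[2pt] which are not limits of\\[6pt] trigonometric or elliptic ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that a rational solution of the classical Yang--Baxter equation need not be a degeneration of trigonometric or elliptic solutions, even when arbitrary gauge transformations and changes of the spectral parameter are allowed. Counterexamples are obtained for every complex simple Lie algebra of rank at least four other than $\sln_5$. For abelian twists of Yang's solution on $\sln_n$, $n\ge12$, the least number of terms in a counterexample is proved to be two.
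\end{abstract}

\section{Introduction}

Singular limits are one of the main sources of solutions of the Yang--Baxter equation. They produce new factorized $S$--matrices from the eight-vertex model \cite{Ch}, non-standard $R$--matrices for the Ruijsenaars and Calogero--Moser systems \cite{AHZ,FP}, degenerate Sklyanin algebras \cite{Sm} and the $r$--matrices attached to singular cubic curves \cite{BK,BH}.

For a simple Lie algebra $\g$, Belavin and Drinfeld \cite{BD} divided the nondegenerate solutions of the classical Yang--Baxter equation (CYBE) into elliptic, trigonometric and rational ones, and listed those of the first two kinds. The rational ones were later described by Stolin in terms of quasi-Frobenius subalgebras \cite{St}, but no list of them is available. This raises the question of whether every rational solution can be reached from the two known lists by a limit.

We answer this question in the negative. Degenerations are defined in section 2, where the classification of \cite{BD} is also recalled. Two families of rational solutions are described in section 3. In section 4 we attach a constant tensor to each solution and bound the dimension of the set of tensors that come from degenerations. This gives counterexamples for all $\g$ of rank at least four except $\sln_5$ (Proposition 4), and determines how many terms an abelian twist needs in order to be one (Proposition 5).

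The closest results known to us point in the affirmative direction. Burban and Henrich \cite{BH} proved that the rational solutions defined by simple vector bundles on a cuspidal cubic are degenerations of Belavin's elliptic $r$--matrices, and identified them in Stolin's description. For the equation without spectral parameter, Gerstenhaber and Giaquinto \cite{GG} studied the solutions which are limits of solutions of the modified CYBE. We have not found in the literature a rational solution that was proved not to be a degeneration. The idea of excluding limits by a count of parameters is the one used by Gerstenhaber for commuting matrices \cite{Ge} and by Iarrobino for finite schemes \cite{Ia}. Here the infinite-dimensional gauge group has to be removed before one can count.

\section{Classical $r$--matrices and their limits}

Let $\g$ be a complex simple Lie algebra of rank $l$, with Casimir tensor $\Omega\in\g\otimes\g$ and automorphism group $G$. We write $x\wedge y=x\otimes y-y\otimes x$. The {\em carrier} of $\rho\in\Lambda^2\g$ is the smallest subspace $\mathfrak c$ with $\rho\in\Lambda^2\mathfrak c$, and the {\em rank} of $\rho$ is $\dim\mathfrak c$. The tensors of rank at most $2k$ in $\Lambda^2\C^d$ are the sums of $k$ terms $x\wedge y$. They form an irreducible variety of dimension
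\begin{equation}
\delta_k(d)=\begin{cases}d(d-1)/2, & d\le 2k,\\ 2kd-k(2k+1), & d\ge 2k.\end{cases}
\label{delta}
\end{equation}

The CYBE for a meromorphic germ $r(u,v)$ with values in $\g\otimes\g$ is
\begin{equation}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\label{cybe}
\end{equation}
where $r_{ij}$ is $r(u_i,u_j)$ placed in the factors $i$ and $j$. Two solutions are {\em equivalent} if
\begin{equation}
r'(u,v)=\kappa\,\bigl(\varphi(u)\otimes\varphi(v)\bigr)\,r\bigl(f(u),f(v)\bigr),
\label{equiv}
\end{equation}
where $\kappa\in\C^*$, $\varphi$ is a holomorphic germ with values in $G$, and $f$ is a holomorphic germ with $f(0)=0$ and $f'(0)\neq0$.

Suppose that a solution $X(u-v)$ is nondegenerate as a tensor at some point. Then $X$ extends meromorphically to $\C$, and its poles form a lattice of rank two, one or zero \cite{BD}. Accordingly, $X(u-v)$ and the solutions equivalent to it are called {\em elliptic}, {\em trigonometric} or {\em rational}. The part of the classification that we need is the following.

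\medskip\noindent
{\bf Proposition 1} (Belavin--Drinfeld \cite{BD}){\bf .} {\em Every trigonometric or elliptic solution is equivalent to $X(u-v)$, where $X(u)-\Omega/u$ is holomorphic at $0$ and $X$ has one of two forms.

(a) $X(u)=X_i(u)+s$, where $i$ belongs to a finite set and $s\in\Lambda^2\s_i$. Here $X_i$ is a fixed solution, $\s_i$ is a subspace of a Cartan subalgebra, and $[x\otimes1+1\otimes x,X_i(u)]=0$ for all $x\in\s_i$.

(b) $\g=\sln_n$ and $X(u)=\sum_\chi w_\chi(u)\,\Omega_\chi$. Here $\chi$ runs over the non-trivial characters of $\Gamma/n\Gamma\cong(\mathbb Z/n)^2$ for a lattice $\Gamma\subset\C$, and the decomposition $\Omega=\sum\Omega_\chi$ belongs to a finite list independent of $\Gamma$. The function $w_\chi$ has simple poles on $\Gamma$ and no others, has residue $1$ at $0$, and satisfies $w_\chi(u+\omega)=\chi(\omega)w_\chi(u)$ for $\omega\in\Gamma$.}

\medskip
The index $i$ stands for a diagram automorphism together with an admissible triple $(\Gamma_1,\Gamma_2,\tau)$, and $\s_i$ is the common kernel of the forms $\alpha-\tau\alpha$, $\alpha\in\Gamma_1$. In the formulas of \cite{BD}, the spaces $\s_i$, the Laurent coefficients of $X_i$ and the tensors $\Omega_\chi$ can all be taken defined over $\overline{\mathbb Q}$.

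For every solution considered below, $\hat r(u,v)=(u-v)\,r(u,v)$ is holomorphic at the origin. We call $r$ a {\em degeneration} if there are trigonometric or elliptic solutions $r_j$ such that each Taylor coefficient of $\hat r_j$ tends to the corresponding coefficient of $\hat r$. This is weaker than uniform convergence near the origin. The transformations (\ref{equiv}) contained in the $r_j$ are arbitrary and may diverge, as they do in the usual contraction procedures.

\section{Two families of rational solutions}

If $\rho\in\Lambda^2\g$ is a constant solution of (\ref{cybe}), then
\begin{equation}
r_\rho(u,v)=\frac{\Omega}{u-v}+\rho
\label{rrho}
\end{equation}
is a rational solution \cite{BD,St}. Indeed, Yang's solution $\Omega/(u-v)$ satisfies (\ref{cybe}), and the mixed terms are multiples of
\begin{equation}
[\Omega_{12},\rho_{13}+\rho_{23}],\qquad[\Omega_{13},\rho_{21}+\rho_{23}],\qquad[\Omega_{23},\rho_{12}+\rho_{13}],
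\label{mixed}
\end{equation}
which vanish because $\Omega$ is invariant. We shall use two types of constant solutions. Both are sums of terms $x\wedge y$ with $[x,y]=0$, so they lie in
\begin{equation}
K=\ker\bigl([\,\cdot\,,\cdot\,]:\Lambda^2\g\to\g\bigr).
\end{equation}

\noindent
{\bf Type I.} If $\ab\subset\g$ is an abelian subalgebra, every element of $\Lambda^2\ab$ is a solution.

For $\g=\sln_n$ we take
\begin{equation}
\ab=\left\{\begin{pmatrix}0&A\\0&0\end{pmatrix}\right\},\qquad m=\dim\ab=\lfloor n^2/4\rfloor,
\label{block}
\end{equation}
with $A$ of size $\lfloor n/2\rfloor\times\lceil n/2\rceil$. For $2\le2k\le m$, let $Y_k$ be the set of $G$--conjugates of the tensors of rank at most $2k$ in $\Lambda^2\ab$. Then
\begin{equation}
\dim Y_k\ge m+\delta_k(m)=(2k+1)(m-k).
\label{dimI}
\end{equation}
To see this, consider the non-empty open subset of these tensors whose carrier contains a matrix of rank $\lfloor n/2\rfloor$. For such a tensor, the images of the matrices in the carrier span the subspace $E\subset\C^n$ generated by the first $\lfloor n/2\rfloor$ basis vectors. A block lower unitriangular matrix $\gamma$ is determined by $\gamma E$, and these matrices form a group of dimension $m$. Hence $(\gamma,\rho)\mapsto\gamma\rho$ is injective, which gives (\ref{dimI}).

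For $\g=\mathfrak{sp}_{2l}$ we take for $\ab$ the matrices (\ref{block}) with $A$ symmetric of size $l$. It will be enough to use $Y=\Lambda^2\ab$, whose dimension is $(l-1)l(l+1)(l+2)/8$.

\medskip\noindent
{\bf Type II.} Let $h^\vee\ge4$ be the dual Coxeter number and put $N=h^\vee-2$. The coroot of the highest root defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_2=\C z$ and $\dim\g_1=2N$. The subalgebra $\g_1\oplus\C z$ is a Heisenberg algebra, so the bracket is a symplectic form on $\g_1$. The stabilizer of the line $\C z$ is the parabolic subalgebra $\g_0\oplus\g_1\oplus\g_2$.

Put $t=2\lfloor N/2\rfloor$ and consider the tensors
\begin{equation}
\rho=\sigma+z\wedge x,
\label{typeII}
\end{equation}
where the carrier of $\sigma$ is an isotropic subspace $L\subset\g_1$ of dimension $t$, and $x\in\g_1$ satisfies $[x,L]\ne0$. Each of the two summands has an abelian carrier. Their Schouten bracket is a multiple of $z\wedge[x,\sigma]$, which vanishes since $[x,\sigma]\in z\wedge L$. Therefore $\rho$ is a solution.

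The subspace $L$ depends on $t(2N-t)-t(t-1)/2$ parameters, the tensor $\sigma\in\Lambda^2L$ on $t(t-1)/2$ more, and $x$ on $2N$. Since $t(2N-t)\ge N^2-1$, the tensors (\ref{typeII}) form a set of dimension at least $N^2+2N-1$.

The carrier of $\rho$ is $L\oplus\C x\oplus\C z$, and its derived algebra is $\C z$. Thus $\gamma\rho$ determines the line $\gamma(\C z)$. This line determines $\gamma$ when $\gamma$ belongs to $\exp\operatorname{ad}(\g_{-2}\oplus\g_{-1})$, a group of dimension $2N+1$. Consequently, the set $Y$ of $G$--conjugates of the tensors (\ref{typeII}) satisfies
\begin{equation}
\dim Y\ge N^2+4N=(h^\vee)^2-4.
\label{dimII}
\end{equation}

Table I shows which family will be used for each $\g$.

\section{Degenerations}

We first extract from a solution a tensor on which the equivalences (\ref{equiv}) act through a finite-dimensional group. We then compare its possible values on degenerations with the families of section 3.

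\subsection{The reduced constant term}

For $y\in\g$ put $\partial y=[y\otimes1,\Omega]=-[1\otimes y,\Omega]\in\Lambda^2\g$. The bracket sends $\partial y$ to the image of $y$ under the Casimir operator, which is a non-zero multiple of $y$. Hence there is a $G$--invariant decomposition
\begin{equation}
\g\otimes\g=S^2\g\oplus\partial\g\oplus K.
\end{equation}
Let $\pi$ be the projection onto $K$, and define
\begin{equation}
\theta(r)=\frac12\,\pi\left(\frac{\partial\hat r}{\partial u}(0,0)-\frac{\partial\hat r}{\partial v}(0,0)\right).
\label{theta}
\end{equation}
This is a linear function of two Taylor coefficients of $\hat r$, and $\theta(r_\rho)=\rho$ for $\rho\in K$.

\medskip\noindent
{\bf Proposition 2.} {\em Let $r(u,v)=X(u-v)$ with $X(u)=\Omega/u+C+O(u)$, and let $r'$ be given by (\ref{equiv}). Then $\theta(r')=\kappa\,\gamma\,\pi(C)$, where $\gamma=\varphi(0)$.}

\medskip
All derivations of $\g$ are inner, so $\varphi(u)=(1+u\operatorname{ad}y+O(u^2))\,\gamma$ for some $y\in\g$. Up to terms of second order in $(u,v)$ we have
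\[
(\varphi(u)\otimes\varphi(v))\,\Omega=\Omega+(u-v)\,\partial y,\qquad
\frac{u-v}{f(u)-f(v)}=a+b\,(u+v),
\]
for some constants $a$ and $b$. To the same order,
\begin{equation}
\kappa^{-1}\hat r'(u,v)=a\,\Omega+b\,(u+v)\,\Omega+(u-v)\,(a\,\partial y+\gamma C).
\end{equation}
The operation (\ref{theta}) removes the terms in $\Omega$ and in $\partial y$, and the statement follows.

\medskip\noindent
{\bf Proposition 3.} {\em There is a $G$--invariant Zariski closed set $\D\subset\Lambda^2\g$ which contains $\theta(r)$ for every degeneration $r$, and such that for every $k$
\begin{equation}
\dim\{\rho\in\D:\operatorname{rank}\rho\le2k\}\le\dim\g+\max\Bigl\{2,\ \max_{0\le d\le l}\bigl(1-d+\delta_k(d)\bigr)\Bigr\}.
\label{boundk}
\end{equation}
In particular, if $l\ge4$ then}
\begin{equation}
\dim\D\le D(\g):=\dim\g+1+\frac{l(l-3)}2 .
\label{bound}
\end{equation}

We construct $\D$ as a finite union. Fix an index $i$ in Proposition 1(a), and put $d=\dim\s_i\le l$ and $\theta_i=\theta(X_i(u-v))$. Since $\Lambda^2\s_i\subset K$, Proposition 2 shows that the trigonometric solutions with this index satisfy
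\begin{equation}
\theta(r)\in\kappa\,\gamma\theta_i+\Lambda^2(\gamma\s_i)\qquad\text{for some }\kappa\in\C,\ \gamma\in G.
\label{trig}
\end{equation}
Let ${\rm Gr}$ be the Grassmannian of $d$--dimensional subspaces of $\g$, and let $Q\to{\rm Gr}$ be the vector bundle with fibre $\Lambda^2\g/\Lambda^2\s$ at $\s$. Let $Z_i\subset Q$ be the Zariski closure of the set of points
\[
\bigl(\gamma\s_i,\ \kappa\,\gamma\theta_i\bmod\Lambda^2(\gamma\s_i)\bigr),\qquad\kappa\in\C,\ \gamma\in G.
\]
The abelian algebra $\s_i$ annihilates $\theta_i$, so the stabilizer in $G$ of the pair $(\s_i,\theta_i)$ has dimension at least $d$. Hence
\begin{equation}
\dim Z_i\le\dim\g-d+1.
\label{dimZ}
\end{equation}
Let $\tilde Z_i$ be the preimage of $Z_i$ in ${\rm Gr}\times\Lambda^2\g$, and let $\D_i$ be the projection of $\tilde Z_i$ to $\Lambda^2\g$. This set is $G$--invariant and contains all the tensors (\ref{trig}). It is closed because ${\rm Gr}$ is a complete variety.

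A fibre of $\tilde Z_i\to Z_i$ is a coset $\rho_0+\Lambda^2\s$. Choose a linear projection $p:\g\to\s$. The map $p\otimes p$ is injective on this coset, takes values in $\Lambda^2\s$ and does not increase ranks. The elements of the coset of rank at most $2k$ therefore form a set of dimension at most $\delta_k(d)$. Together with (\ref{dimZ}), this proves (\ref{boundk}) for $\D_i$.

In the elliptic case write $w_\chi(u)=1/u+c_\chi+O(u)$. By Proposition 2, $\theta(r)$ is a $G$--conjugate of $\sum\kappa\,c_\chi\,\pi(\Omega_\chi)$. We show in Appendix A that, as $\kappa$ and $\Gamma$ vary, the vectors $(\kappa c_\chi)_\chi$ stay in an algebraic set of dimension at most two. The Zariski closure $\D_{\rm ell}$ of these values of $\theta$ thus has dimension at most $\dim\g+2$.

Now put $\D=\D_{\rm ell}\cup\bigcup_i\D_i$. This set is also closed in the usual topology. If $r$ is the limit of the solutions $r_j$, then $\theta(r)=\lim\theta(r_j)$ belongs to $\D$. Finally, for large $k$ we have $1-d+\delta_k(d)=1+d(d-3)/2$. If $l\ge4$ this is largest at $d=l$, where it is at least $3$. This gives (\ref{bound}).

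\subsection{Simple Lie algebras of rank at least four}

{\bf Proposition 4.} {\em Let $\g$ be a complex simple Lie algebra of rank at least four, other than $\sln_5$. Then there is a constant solution $\rho\in\Lambda^2\g$ such that the rational solution $\Omega/(u-v)+\rho$ is not a degeneration of trigonometric or elliptic solutions.}

\medskip
Let $Y\subset K$ be the family assigned to $\g$ in table I. If $r_\rho$ were a degeneration for every $\rho\in Y$, then $Y\subset\D$, because $\theta(r_\rho)=\rho$. By (\ref{bound}) it suffices to check that $\dim Y>D(\g)$.

For $\sln_6$ and the exceptional algebras this can be read from the table. For $\sln_n$ with $n\ge7$, the inequality $m\ge(n^2-1)/4$ gives
\[
\dim Y-D(\g)\ge(n^2+10n-99)/4>0.
\]
For $B_l$ and $D_l$ the difference is at least $(3l^2-7l-8)/2$ and $(3l^2-11l-2)/2$, respectively, and both are positive for $l\ge4$. For $C_4$ the two numbers are $45$ and $39$. For $C_l$ with $l\ge5$ we have $\dim Y\ge\frac72\,l(l+1)>D(\g)$. This completes the proof.

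\subsection{Abelian twists with few terms}

By an {\em abelian twist with $k$ terms} we mean a solution
\begin{equation}
\frac{\Omega}{u-v}+x_1\wedge y_1+\dots+x_k\wedge y_k,
\label{twist}
\end{equation}
where the $2k$ elements $x_i,y_i\in\g$ commute with one another.

\medskip\noindent
{\bf Proposition 5.} {\em (a) For every simple $\g$, every abelian twist with one term is a degeneration of trigonometric solutions.

(b) Let $\g=\sln_n$, and suppose that either $k=2$ and $n\ge12$, or $k=3$ and $n\ge6$. Let $\ab$ be the subalgebra (\ref{block}). Then (\ref{twist}) is not a degeneration for any $(x_i,y_i)$ in a non-empty Zariski open subset of $\ab^{2k}$.}

\medskip
To prove (a), fix a Cartan subalgebra $\t$ and take the standard trigonometric solution
\[
T(u)=\tfrac12\coth(u/2)\,\Omega+r_0,\qquad r_0=\tfrac12\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha},
\]
where $e_\alpha$ and $e_{-\alpha}$ are dual root vectors. Since $T$ is $\t$--invariant, the computation (\ref{mixed}) shows that $T+s$ is a solution for all $s\in\Lambda^2\t$.

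Richardson's theorem \cite{Ri} states that the conjugates of $\t\times\t$ are dense in the variety of commuting pairs in $\g$. Given commuting $x,y$, we can thus choose $\gamma_j\in G$ and $x^{(j)},y^{(j)}\in\gamma_j\t$ converging to $x,y$. Choose non-zero $\varepsilon_j\to0$ so small that $\varepsilon_j\gamma_jr_0\to0$. Then
\[
\varepsilon_j\,\gamma_jT\bigl(\varepsilon_j(u-v)\bigr)+x^{(j)}\wedge y^{(j)}
\]
is a sequence of trigonometric solutions which tends to $\Omega/(u-v)+x\wedge y$.

For (b), the condition $\sum x_i\wedge y_i\notin\D$ is Zariski open, and it implies that (\ref{twist}) is not a degeneration. As $\D$ is $G$--invariant, the condition holds somewhere unless $Y_k\subset\D$. For $k=3$ this inclusion was excluded in the proof of Proposition 4. For $k=2$, formula (\ref{delta}) gives $1-d+\delta_2(d)\le1$ if $d\le3$, and $1-d+\delta_2(d)=3d-9$ if $d\ge4$. By (\ref{boundk}), the tensors of rank at most four in $\D$ form a set of dimension at most $n^2+3n-13$. On the other hand, (\ref{dimI}) gives
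\[
\dim Y_2-(n^2+3n-13)\ge5m-10-(n^2+3n-13)\ge\frac{n^2-12n+7}{4},
\]
which is positive for $n\ge12$. Hence $Y_2\not\subset\D$.

\medskip
Three consequences of these proofs may be noted.

\noindent $\bullet$ Counterexamples with integer entries exist, since integer points are Zariski dense in $\ab^{2k}$.

\noindent $\bullet$ The construction of $\D$ is defined over $\overline{\mathbb Q}$, so (b) applies whenever the entries of the blocks are algebraically independent. An explicit counterexample on $\sln_6$ is obtained with $k=3$ by filling the six $3\times3$ blocks with the numbers $e^{\sqrt p}$, where $p$ runs over the first $54$ primes. These numbers are algebraically independent by the Lindemann--Weierstrass theorem.

\noindent $\bullet$ For $\sln_n$ the space $\Lambda^2\ab$ has dimension asymptotic to $n^4/32$. The tensors in it that give degenerations lie in a subvariety of dimension less than $3n^2/2$.

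\section{Concluding remarks}

The rational solutions of the CYBE cannot in general be recovered from the trigonometric and elliptic ones by limits. The failure already occurs among constant twists of Yang's solution, and it is detected by the first order Taylor coefficients of $(u-v)\,r(u,v)$.

The counterexamples of type I on $\sln_n$ have simple quantizations. Let $P$ be the flip of $\C^n\otimes\C^n$. Twisting Yang's matrix $1+\hbar P/u$ by $\exp(-\hbar\rho/2)$, as in \cite{Re}, gives
\[
R(u)=e^{\hbar\rho}+\frac{\hbar P}{u}=1+\hbar\Bigl(\frac Pu+\rho\Bigr),
\]
since $\rho^2=0$ in this representation. Our results concern the classical limit of $R$. They make no assertion about limits of quantum $R$--matrices taken at a fixed value of $\hbar$.

We have not determined the exact list of algebras for which every rational solution is a degeneration. It contains $\sln_2$, whose rational solutions are limits of the six- and eight-vertex ones (see \cite{Ch,St,BK}). Our count does not decide the seven remaining types $A_2$, $A_3$, $A_4$, $B_2$, $B_3$, $C_3$ and $G_2$.

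\section*{Appendix A}

We prove here the assertion on the coefficients $c_\chi$ used in Proposition 3. Replacing $\Gamma$ by $\kappa^{-1}\Gamma$ replaces $w_\chi(u)$ by $\kappa\,w_\chi(\kappa u)$, and hence $c_\chi$ by $\kappa c_\chi$. We may therefore take $\kappa=1$.

Let $\wp$, $g_2$ and $g_3$ be the Weierstrass function and the invariants of $\Gamma$. The function $w_\chi'/w_\chi$ is elliptic, so $w_\chi$ has exactly one zero $\xi$ modulo $\Gamma$. Then $F=w_\chi^n$ is an elliptic function with divisor $n(\xi)-n(0)$ and expansion
\[
F(u)=u^{-n}\,(1+n\,c\,u+\cdots),\qquad c=c_\chi .
\]
Any such function is a linear combination of $1,\wp,\wp',\dots,\wp^{(n-2)}$. Its vanishing to order $n$ at $\xi$ and the form of its expansion are polynomial conditions, with rational coefficients, on $c$, $g_2$, $g_3$, $\wp(\xi)$, $\wp'(\xi)$ and the coefficients of the combination. By Chevalley's theorem, the triples $(g_2,g_3,c)$ with $g_2^3\ne27g_3^2$ for which such $F$ and $\xi$ exist form a constructible set $S$ defined over $\mathbb Q$.

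For fixed $(g_2,g_3)$, Abel's theorem gives $n\xi\in\Gamma$, so there are finitely many choices of $\xi$ modulo $\Gamma$. Each of them determines $F$, and hence $c$. Thus $S\to\C^2$ has finite fibres. It follows that the tuples $(g_2,g_3,(c_\chi)_\chi)$ with $(g_2,g_3,c_\chi)\in S$ for all $\chi$ form a constructible set of dimension at most two. The Zariski closure of its projection to the coordinates $c_\chi$ is the required algebraic set.

\bigskip\bigskip
{\footnotesize\noindent
{\bf Table I.} Families of rational solutions and the bound (\ref{bound}).

\smallskip\noindent
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
$\g$ & Family $Y$ & Lower bound for $\dim Y$ & $D(\g)$\\
\hline
$\sln_6$ & Type I, $Y_3$ & $42$ & $41$\\
$\sln_n$, $n\ge7$ & Type I, $Y_3$ & $7\lfloor n^2/4\rfloor-21$ & $(3n^2-5n+4)/2$\\
$C_l$, $l\ge4$ & Type I & $(l-1)l(l+1)(l+2)/8$ & $(5l^2-l+2)/2$\\
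\hline
$B_l$, $l\ge4$ & Type II & $4l^2-4l-3$ & $(5l^2-l+2)/2$\\
$D_l$, $l\ge4$ & Type II & $4l^2-8l$ & $(5l^2-5l+2)/2$\\
$F_4$ & Type II & $77$ & $55$\\
$E_6$ & Type II & $140$ & $88$\\
$E_7$ & Type II & $320$ & $148$\\
$E_8$ & Type II & $896$ & $269$\\
\hline
\end{tabular}}

\begin{thebibliography}{99}

\bibitem{Ch} I. V. Cherednik, On a method of constructing factorized $S$ matrices in elementary functions, {\em Theor. Math. Phys.} {\bf 43} (1980) 356.

\bibitem{AHZ} A. Antonov, K. Hasegawa and A. Zabrodin, On trigonometric intertwining vectors and non-dynamical $R$--matrix for the Ruijsenaars model, {\em Nucl. Phys. B} {\bf 503} (1997) 747.

\bibitem{FP} L. Feh\'er and B. G. Pusztai, The non-dynamical $r$--matrices of the degenerate Calogero--Moser models, arXiv:math-ph/0005021.

\bibitem{Sm} A. Smirnov, Degenerate Sklyanin algebras, arXiv:0903.1466.

\bibitem{BK} I. Burban and B. Kreussler, Vector bundles on degenerations of elliptic curves and Yang--Baxter equations, {\em Mem. Amer. Math. Soc.} {\bf 220} (2012), no. 1035.

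\bibitem{BH} I. Burban and T. Henrich, Vector bundles on plane cubic curves and the classical Yang--Baxter equation, {\em J. Eur. Math. Soc.} {\bf 17} (2015) 591; arXiv:1202.5738.

\bibitem{BD} A. A. Belavin and V. G. Drinfeld, Solutions of the classical Yang--Baxter equation for simple Lie algebras, {\em Funct. Anal. Appl.} {\bf 16} (1982) 159.

\bibitem{St} A. Stolin, On rational solutions of Yang--Baxter equation for $\sln(n)$, {\em Math. Scand.} {\bf 69} (1991) 57; On rational solutions of Yang--Baxter equations. Maximal orders in loop algebra, {\em Commun. Math. Phys.} {\bf 141} (1991) 533.

\bibitem{GG} M. Gerstenhaber and A. Giaquinto, Boundary solutions of the classical Yang--Baxter equation, {\em Lett. Math. Phys.} {\bf 40} (1997) 337.

\bibitem{Ge} M. Gerstenhaber, On dominance and varieties of commuting matrices, {\em Ann. of Math.} {\bf 73} (1961) 324.

\bibitem{Ia} A. Iarrobino, Reducibility of the families of 0--dimensional schemes on a variety, {\em Invent. Math.} {\bf 15} (1972) 72.

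\bibitem{Ri} R. W. Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups, {\em Compositio Math.} {\bf 38} (1979) 311.

\bibitem{Re} N. Reshetikhin, Multiparameter quantum groups and twisted quasitriangular Hopf algebras, {\em Lett. Math. Phys.} {\bf 20} (1990) 331.

\end{thebibliography}

\end{document}
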